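\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\cc{\mathbf{c}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\supp{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem-a}{Theorem A}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Wiener's problem for sparse vectors]
{Wiener's problem for sparse vectors:\\ one zero set and all ranges of cyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lev and Olevskii showed that for $1<p<2$ the zeros of the Fourier transform
do not determine whether a summable sequence is cyclic in $\ell^p(\Z)$.
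We prove that a single zero set is compatible with every range of exponents
that Wiener's theorems allow. This holds even for sequences with identical
moduli whose rearrangement decreases arbitrarily fast. For every infinite
discrete abelian group we find exactly which rates of sparsity restore
Wiener's conjecture.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A vector $\cc\in\ell^p(\Z)$ is \emph{cyclic} if its translates span a dense
subspace. Throughout we assume that $\cc\in\ell^1(\Z)$, so that
$\widehat\cc(t)=\sum c_ne^{int}$ is continuous on the circle $\T$. The set
$Z_{\widehat\cc}$ where it vanishes will be called the \emph{zero set} of $\cc$.
We write $p'=p/(p-1)$.

By Wiener's theorems \cite{wiener}, $\cc$ is cyclic in $\ell^1$ exactly when
its zero set is empty, and in $\ell^2$ exactly when this set has measure zero.
Wiener expected the zero set to be decisive for $1<p<2$ as well. Several
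classical results point in that direction. Beurling \cite{beurling} proved
that $\cc$ is cyclic in $\ell^p$ if its zero set has Hausdorff dimension less
than $2/p'$. By the work of Pollard \cite{pollard} and Herz \cite{herz}, a
vector satisfying
\begin{equation}\label{eq:herz}
\sum |c_n|\,|n|^\eps<\infty\quad\text{for some }\eps>0
\end{equation}
is cyclic in $\ell^p$ if and only if its zero set supports no non-zero
distribution with Fourier coefficients in $\ell^{p'}$. Nevertheless the
conjecture is false.

\begin{theorem-a}[Lev and Olevskii \cite{lo}]
For each $p\in(1,2)$ there is a compact $K\subset\T$ such that no vector
satisfying \eqref{eq:herz} whose zero set contains $K$ is cyclic in
$\ell^p(\Z)$, while some vector in $\ell^1(\Z)$ whose zero set contains $K$
is cyclic in $\ell^p(\Z)$.
\end{theorem-a}

It follows that a cyclic and a non-cyclic vector can have the same zero set.
As observed in \cite{lo}, one pair serves all $p$ bounded away from $2$.
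Le Manach \cite{lemanach} obtained an analogue for one-sided translates.

\subsection{}
Theorem A suggests two questions. The first is how much the zero set does
say about the \emph{range of cyclicity}
\[
R(\cc):=\{p\in[1,\infty):\ \cc\text{ is cyclic in }\ell^p\}.
\]
Cyclicity persists when $p$ increases. So if the zero set is non-empty and
has measure zero, then $R(\cc)$ is an interval $I$ with
\[
[2,\infty)\subset I\subset(1,\infty).
\]
We call such intervals \emph{admissible}.

The second question concerns the meaning of fast decrease. Condition
\eqref{eq:herz} restricts both the sizes of the coordinates and their
positions. Is a condition on the sizes alone, such as $\cc\in\ell^s$ with
$s<1$, enough to save the conjecture?

\begin{definition*}
Let $e_n(\cc)$ be the $\ell^1$-distance from $\cc$ to the set of vectors with
at most $n$ non-zero coordinates. Given a positive sequence
$\omega=\{\omega_n\}_{n\geq0}$, we say that $\cc$ is \emph{$\omega$-sparse}
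if $e_n(\cc)\leq\omega_n$ for all $n$.
\end{definition*}

Our main result answers both questions.

\begin{theorem}\label{thm:main}
Let $\omega$ be any positive sequence. There are a compact $K\subset\T$ and
a non-negative $\omega$-sparse vector $\{d_n\}$ with the following property.
For every admissible interval $I$ there is a vector $\cc$ such that
\[
|c_n|=d_n\quad(n\in\Z),\qquad Z_{\widehat\cc}=K,\qquad R(\cc)=I.
\]
\end{theorem}

No other ranges are possible for this $K$. Nor can $\omega_n$ be allowed to
vanish, since a non-zero vector with finite support is cyclic for every $p>1$.
The two extreme choices of $I$ show that one compact satisfies Theorem~A for
all $p\in(1,2)$ at once. With $\omega_n=2^{-n}$ they also give

\begin{corollary}
There are two vectors in $\bigcap_{s>0}\ell^s(\Z)$, with the same zero set and
the same moduli of coordinates, such that the first is cyclic in $\ell^p(\Z)$
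for every $p>1$ and the second for no $p<2$.
\end{corollary}

\subsection{}
These definitions make sense on any discrete abelian group $\Gamma$, where we
obtain a complete dichotomy. Recall that $\Gamma$ has \emph{bounded exponent}
if the orders of its elements are bounded.

\begin{theorem}\label{thm:groups}
Let $\Gamma$ be an infinite discrete abelian group and $\omega$ a positive
sequence.
\begin{enumerate}
\item[(i)] If $\Gamma$ has bounded exponent and $\liminf\omega_n^{1/n}<1$,
then the range of an $\omega$-sparse vector is determined by its zero set.
\item[(ii)] In all other cases there is a compact $K$ in the dual group such
that every admissible interval is the range of an $\omega$-sparse vector with
zero set $K$. If the exponent is unbounded, these vectors can be chosen with
the same moduli of coordinates.
\end{enumerate}
\end{theorem}

In Section \ref{sec:lca} we deduce that Wiener's conjecture fails on every
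non-compact, metrizable, locally compact abelian group.

We can also say where such zero sets are found. For a closed $E\subset\T$,
let $D(E)$ be the set of $p\in(1,2)$ for which $E$ supports a non-zero
distribution with coefficients in $\ell^{p'}$. If $Z_{\widehat\cc}\subset E$
then $(1,2)\setminus R(\cc)\subset D(E)$, see Section \ref{sec:cyclic}. This
turns out to be the only restriction.

\begin{theorem}\label{thm:local}
Every non-empty closed $E\subset\T$ contains a compact $K$ such that each
admissible interval $I$ with $(1,2)\setminus I\subset D(E)$ is the range of a
vector in $\bigcap_{s>0}\ell^s(\Z)$ with zero set $K$.
\end{theorem}

For example, let $0<d<1$ and $p_d=2/(2-d)$. By Salem's theorem
\cite{salem,ks} there is a closed set $E$ of dimension $d$ which supports a
probability measure with coefficients in $\ell^q$ for all $q>2/d$. We obtain
a zero set $K\subset E$ for which every admissible $I\supset[p_d,\infty)$
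occurs. Beurling's theorem then shows that $K$ has dimension exactly $d$, and
that every range on $K$ must contain $(p_d,\infty)$.

\subsection{}
Our sets are intersections of level sets of long sums of independent
functions, at a level far from the mean. Sets defined by such deviations were
used by Piatetski-Shapiro and Kaufman (see \cite{kaufman,ks}), and by Lev and
Olevskii. Theorem \ref{thm:local} has precedents in \cite{kaufman} and in
Lev's thesis \cite{lev}. The latter shows that a closed set supporting a
non-zero distribution with coefficients in $\ell^q$, $q>2$, has a closed subset
which supports such a distribution but no such measure.

Instead of the Riesz products and Helson sets of \cite{lo}, we use the integrals
$\int u^ke^{iug}\,du$ from Malliavin's disproof of spectral synthesis
\cite{malliavin}; see also \cite[Chapter 7]{rudin}, and \cite[p.~121]{ks} for
Kahane's $\ell^p$ version of that theorem. A multiple of the natural measure on
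our level set approximates the function $1$ in the $\ell^q$ norm of the
coefficients when $q$ exceeds a prescribed threshold. A combination of its
transversal derivatives does so for any given $q>2$. The level set does not
change when its equation is multiplied by a small constant, and this is the
source of sparsity.

Section \ref{sec:prelim} collects auxiliary facts. The main estimate is proved
in Section \ref{sec:key}. In Section \ref{sec:product} we carry out the
construction on an infinite product of groups, and in Section
\ref{sec:transfer} we transfer it to other groups. The theorems are deduced in
Section \ref{sec:proofs}. The last two sections contain the non-discrete
version and some remarks.

\section{Preliminaries and lemmas}\label{sec:prelim}

\subsection{Notation}
Let $X$ be a compact abelian group with Haar probability measure, and let
$\Gamma$ be its group of characters. We denote by $A_q(X)$ the space of formal
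series $S=\sum_\gamma\widehat S(\gamma)\gamma$ with finite norm
$\|S\|_{A_q}=\|\widehat S\|_{\ell^q}$, and put $A=A_1$. The coefficient of the
trivial character is written $\int S$. The norms decrease as $q$ increases, and
\[
\|fS\|_{A_q}\leq\|f\|_A\|S\|_{A_q},\qquad
\|S\otimes T\|_{A_q}=\|S\|_{A_q}\|T\|_{A_q}.
\]
Here $\otimes$ is the product of series in disjoint sets of variables. For
$q\geq2$ we have $\|f\|_{A_q}\leq\|f\|_{L^2}$. We identify a vector
$\cc\in\ell^1(\Gamma)$ with $f=\widehat\cc\in A(X)$, and write $Z_f$, $R(f)$
and $e_n(f)$ accordingly.

\subsection{Cyclicity and supports}\label{sec:cyclic}
For a compact $K\subset X$, let $J(K)$ be the closure in $A$ of the functions
which vanish near $K$. A closed ideal of $A$ with common zero set $K$ contains
$J(K)$, see \cite[Chapter 7]{rudin}. In particular the closed ideal $[f]$
generated by $f$ contains $J(Z_f)$.

The support of $S\in A_q$ is the common zero set of the ideal
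$\{f\in A:fS=0\}$; on $\T$ this is the usual notion. Thus $fS=0$ implies
$\supp S\subset Z_f$, and $\supp S\subset K$ implies $J(K)S=0$.

For $f\in A$ and $1<p<\infty$ the following are equivalent, by the
Hahn--Banach theorem:
\begin{enumerate}
\item[(i)] $p\in R(f)$;
\item[(ii)] the function $1$ belongs to the $A_p$-closure of $[f]$;
\item[(iii)] the equation $fS=0$ has no non-zero solution $S\in A_{p'}$.
\end{enumerate}
If $f$ has a zero then $1\notin R(f)$.

Suppose that $X$ is the circle or a countable product of finite groups, and
that $K\subset X$ is compact. Choose functions $\psi_j\geq0$, each vanishing
near $K$, with no common zeros outside $K$. We take them infinitely smooth in
the first case, and locally constant (hence trigonometric polynomials) in the
second. For sufficiently small $\eps_j>0$ the function
\begin{equation}\label{eq:psi}
\Psi_K=\sum_j\eps_j\psi_j
\end{equation}
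is non-negative, lies in $J(K)$, and has zero set $K$. On $\T$ we take it
infinitely smooth. If $H\in A$ is purely imaginary and vanishes on $K$, then
$f=\Psi_K+H$ has zero set $K$. Therefore $H\in[f]$, and
\begin{equation}\label{eq:kernel}
fS=0\iff \supp S\subset K\ \text{ and }\ HS=0 .
\end{equation}

\subsection{Sums of sparse functions}\label{sec:sparse}
Given $\omega$ and $j\geq1$, put
\[
|f|_j:=2^j\sup_{n\geq0}\ e_{\lfloor2^{-j}n\rfloor}(f)/\omega_n .
\]
This quantity is homogeneous in $f$. Since
$\sum_j\lfloor2^{-j}n\rfloor\leq n$, we have:
\begin{equation}\label{eq:sparse}
\text{if $|f_j|_j\leq1$ for all $j$, then $\textstyle\sum_j f_j$ is
$\omega$-sparse.}
\end{equation}
For a trigonometric polynomial with at most $M$ terms,
$|f|_j\leq C(j,M,\omega)\|f\|_A$. If $\liminf\omega_n^{1/n}\geq1$, then $|f|_j$
is finite whenever $e_n(f)$ decreases exponentially.

\subsection{An auxiliary function}
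We shall work with one of the following two pairs $(B,\xi)$, consisting of a
compact group and a real function on it:
\begin{align*}
&B=\T, &&\xi(y)=\cos y;\\
&B=(\Z/r\Z)^{\N},\ \ r\text{ prime},
&&\xi(y)=\sum_{n\geq1}2^{-n}t_n\cos(2\pi y_n/r),\quad 1\leq t_n\leq2 .
\end{align*}
In both cases $\|\xi\|_A\leq2$, $\int\xi=0$ and $V:=\int\xi^2>0$.

\begin{lemma}\label{lem:xi}
In the first case, and for a suitable choice of $\{t_n\}$ in the second,
\begin{equation}\label{eq:xi}
\|e^{iu\xi}\|_A\leq C(1+|u|)^C,\qquad
\|e^{iu\xi}\|_{A_q}\leq(1+u^2)^{-\kappa}\qquad(u\in\R)
\end{equation}
for every $q>2$, where $\kappa=\kappa(q)>0$.
\end{lemma}

\begin{proof}
Put $M(u)=\|e^{iu\xi}\|_{A_\infty}$. Along with the first inequality we show that
\begin{equation}\label{eq:M}
M(u)<1\quad(u\neq0),\qquad M(u)=O(|u|^{-\delta})\quad\text{for some }\delta>0.
\end{equation}
On $\T$, the first inequality follows from
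$\|f\|_A\leq\|f\|_{L^2}+C\|f'\|_{L^2}$. For $u\neq0$ the function $e^{iu\xi}$
is not a multiple of a character, so $M(u)<1$. Van der Corput's lemma gives
$\delta=1/3$.

In the second case let $\zeta(y)=\cos(2\pi y/r)$ on $\Z/r\Z$. The first
inequality follows by multiplying the bounds
$\|e^{iv\zeta}\|_A\leq\min(\sqrt r,e^{|v|})$. Separating the terms $y=0,1$ in
the formula for a Fourier coefficient, we get
\[
\|e^{iv\zeta}\|_{A_\infty}\leq\mu(v):=
\frac1r\Big(r-2+\max_{w^r=1}\big|1+we^{iv(\zeta(1)-\zeta(0))}\big|\Big).
\]
The function $\mu$ is continuous and periodic, and $\mu<1$ off a discrete set.
Hence $M(u)\leq\prod_n\mu(2^{-n}t_nu)<1$ for $u\neq0$. Also, for some large $k$,
we have $\int_1^2\mu(tv)^k\,dt\leq1/8$ whenever $|v|\geq1$.

As in Kahane's approach to Malliavin's theorem (see \cite{kahane}), we now use
random coefficients. If the $t_n$ are independent and uniform on $[1,2]$, the
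expectation of $M(u)^k$ is $O(|u|^{-3})$. So $\int|u|M(u)^k\,du<\infty$ for some
choice of $\{t_n\}$. The function $M$ is $2$-Lipschitz, so $M(v)\geq M(u)/2$ for
$|v-u|\leq M(u)/4$. Thus $|u|M(u)^{k+1}$ is bounded, which proves \eqref{eq:M}.

Finally, let $\beta(u)=\|e^{iu\xi}\|_{A_q}^q$. Parseval's identity gives
$\beta\leq M^{q-2}$. Since $q>2$, we have $\beta(u)=1-qVu^2/2+o(u^2)$ near zero.
So the continuous positive function $-\log\beta(u)/\log(1+u^2)$, $u\neq0$, is
bounded away from zero.
\end{proof}

From now on $Y=B^{\N}$ has coordinates $y_l\in B$, and $\xi_l=\xi(y_l)$.

\subsection{Synthesis of powers}
The next lemma is a standard consequence of the polynomial growth in
\eqref{eq:xi}; compare \cite{kahane}.

\begin{lemma}\label{lem:power}
For each $d\geq0$ there is an integer $k(d)\geq1$ such that
$F^{k(d)}\in J(Z_F)$ whenever $F=Q(\xi_1,\dots,\xi_d)$ for a complex
polynomial $Q$.
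\end{lemma}

\begin{proof}
We may assume $d\geq1$. By Fourier inversion and \eqref{eq:xi}, there is an
integer $s=s(d)$ such that
$\|\Theta(\xi_1,\dots,\xi_d)\|_A\leq C\|\Theta\|_{C^s}$ for all smooth $\Theta$
supported in $[-3,3]^d$. Put $k=s+1$. Let $\psi$ be a smooth, compactly
supported function on the complex plane, equal to $1$ near zero. The $C^s$ norm
of $z^k\psi(z/\eps)$ is $O(\eps)$. Composing with $Q$, and multiplying by a fixed
cut-off equal to $1$ on $[-2,2]^d$, we get $\|F^k\psi(F/\eps)\|_A=O(\eps)$. It
remains to note that $F^k-F^k\psi(F/\eps)$ vanishes near $Z_F$.
\end{proof}

\section{Malliavin-type integrals and level sets}\label{sec:key}

For a real $g\in A(Y)$ and a non-zero polynomial $\sigma$, set
\[
T(\sigma,g):=\int_\R\sigma(u)\,e^{iug}\,du .
\]
We say that this integral \emph{converges in $A_q$} if
$\int(1+|u|)^{\deg\sigma}\|e^{iug}\|_{A_q}\,du<\infty$. Our main lemma is the
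following.

\begin{lemma}\label{lem:key}
Let $0<\alpha<1/2$, and put $h_N=1+N^{\alpha-1}(\xi_1+\dots+\xi_N)$. Then, as
$N\to\infty$:
\begin{enumerate}
\item[(i)] If $1<p<2$ and $p'<1/\alpha$, then $h_N^k\to1$ in $A_p$ for each
fixed $k\in\N$.
\item[(ii)] If $2<q<\infty$, there are polynomials $\sigma_N$ such that
$T(\sigma_N,h_N)\to1$ in $A_q$.
\item[(iii)] If $1/\alpha<q<\infty$, these polynomials can be taken constant.
\end{enumerate}
The integrals in \textup{(ii)} and \textup{(iii)} converge in $A_q$ for large $N$.
\end{lemma}

\subsection{Annihilation}
We first note that if $T(\sigma,g)$ converges in $A_q$, then
\begin{equation}\label{eq:kill}
g^m\,T(\sigma,g)=0\qquad(m>\deg\sigma).
\end{equation}
Indeed, let $\psi$ be a smooth cut-off on $\R$, equal to $1$ near zero.
Integration by parts gives
\[
g^m\int\psi(\eps u)\sigma(u)e^{iug}\,du
=i^m\int\big(\psi(\eps u)\sigma(u)\big)^{(m)}e^{iug}\,du .
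\]
Since $\sigma^{(m)}=0$, the derivative on the right is
$O(\eps(1+|u|)^{\deg\sigma})$. Now let $\eps\to0$.

In the rest of this section $h=h_N$, $\lambda=N^{\alpha-1}$ and
$\theta=N^{-\alpha}$. Thus
\begin{equation}\label{eq:h}
h=\lambda\sum_{l=1}^N(\xi_l+\theta),\qquad
\|e^{iuh}\|_{A_q}\leq(1+\lambda^2u^2)^{-\kappa N}.
\end{equation}

\subsection{Proof of (i)}
The function $H=\xi_1+\dots+\xi_N$ is a sum of bounded independent variables
with mean zero. For fixed $m\geq1$ we therefore have $\|H^m\|_{L^2}=O(N^{m/2})$.
Also $\|H^m\|_A=O(N^m)$. By H\"older's inequality,
\[
\|(h-1)^m\|_{A_p}\leq\lambda^m\|H^m\|_A^{2/p-1}\|H^m\|_{L^2}^{2-2/p}
=O\big(N^{m(\alpha-1/p')}\big)\to0 .
\]
The binomial formula completes the proof.

\subsection{Proof of (ii)}
Let $\Delta(x)=\max(0,1-|x-1|)$ and
$\tau(u)=\frac1{2\pi}\int\Delta(x)e^{-iux}\,dx$. Then $\tau$ is integrable,
$\Delta(h)=\int\tau(u)e^{iuh}\,du$, and
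\[
\|\Delta(h)-1\|_{A_q}\leq\|h-1\|_{L^2}=\sqrt V\,N^{\alpha-1/2}\to0 .
\]
Put $M=\lfloor\kappa N\rfloor$, and let $\sigma_N$ be the Taylor polynomial of
$\tau$ at zero of order $M-1$. As $\Delta$ is supported in $[0,2]$, we have
$|\tau^{(M)}|\leq2^M$. For $M\geq2$, \eqref{eq:h} gives
\[
\|T(\sigma_N,h)-\Delta(h)\|_{A_q}
\leq\frac{2^M}{M!}\int_\R\frac{|u|^M\,du}{(1+\lambda^2u^2)^M}
\leq\frac\pi\lambda\Big(\frac{2e}{\lambda M}\Big)^M .
\]
Here we used $|v|^M(1+v^2)^{-M}\leq(1+v^2)^{-1}$, which also shows that
$T(\sigma_N,h)$ converges in $A_q$. The right-hand side tends to zero, because
$\lambda M\to\infty$ and $1/\lambda\leq N$.

\subsection{Proof of (iii)}
We use Cram\'er's exponential change of measure. By the implicit function
theorem, for large $N$ there is a real $s=O(\theta)$ with
$\int(\xi+\theta)e^{s\xi}=0$. Define functions on $B$ by
\[
w_v=e^{(s+iv)(\xi+\theta)}\Big/\int e^{s(\xi+\theta)},\qquad v\in\R .
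\]
With respect to the probability density $w_0$, the variable $\xi+\theta$ has
mean zero and variance $V_N\to V$. Hence, uniformly for large $N$ and $|v|\leq1$,
\begin{equation}\label{eq:w}
\int w_v=1-\tfrac12V_Nv^2+O(|v|^3),\qquad
\Big\|w_v-\int w_v\Big\|_A=O(\theta+|v|).
\end{equation}
Since $q>2$, there are $c,v_0>0$ such that
$\|w_v\|_{A_q}^q\leq1-cv^2+C\theta^q$ for $|v|\leq v_0$. For $|v|\geq v_0$ and
large $N$,
\[
\|w_v\|_{A_q}\leq\|w_0\|_A\|e^{iv\xi}\|_{A_q}
\leq(1+C\theta)(1+v^2)^{-\kappa}\leq(1+v^2)^{-\kappa/2}.
\]
So there is $\kappa_1>0$, independent of $N$, such that
$\|w_v\|_{A_q}\leq e^{C\theta^q}(1+v^2)^{-\kappa_1}$ for all $v$.

Now let $W_x=\prod_{l\leq N}w_{x/\sqrt N}(y_l)$, $x\in\R$. The assumption
$q>1/\alpha$ means that $N\theta^q\to0$. Thus, for large $N$,
\[
\|W_x\|_{A_q}\leq2(1+x^2/N)^{-\kappa_1N}\leq2(1+\kappa_1x^2)^{-1}.
\]
For fixed $x$ and $v=x/\sqrt N$, \eqref{eq:w} shows that
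$\int W_x\to e^{-Vx^2/2}$, and that
\[
\Big\|W_x-\int W_x\Big\|_{A_q}^q=\|w_v\|_{A_q}^{qN}-\Big|\int w_v\Big|^{qN}
\leq\big(1+C(\theta+|v|)^q\big)^N-1\to0 .
\]
By dominated convergence, $\int_\R W_x\,dx\to\sqrt{2\pi/V}$ in $A_q$.

On the other hand, \eqref{eq:h} shows that $T(1,h)$ converges in $A_q$ for large
$N$, and that $\int_\R W_x\,dx$ is a constant multiple of
$e^{sh/\lambda}\,T(1,h)$. The latter equals $T(1,h)$, since $h\,T(1,h)=0$ by
\eqref{eq:kill}. This proves Lemma \ref{lem:key}. \qed

\section{Construction on an infinite product}\label{sec:product}

\subsection{}
We use one of two families of polynomials $\Phi_m^\pm$, $m\geq1$:
\begin{align}
\Phi_m^+(x)&=ix, & \Phi_m^-(x)&=0;\label{eq:linear}\\
\Phi_m^+(x)&=x^{2m}+ix(2-x)^m, & \Phi_m^-(x)&=x^{2m}+ix^m(2-x).\label{eq:equal}
\end{align}
In both families $\Phi_m^+(x)/x$ is a polynomial without real zeros, and
$\Phi_m^-$ is divisible by $x^m$. The second family serves to make the moduli
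of the coefficients equal.

If $B=\T$, we allow either family and any positive sequence $\omega$. If
$B=(\Z/r\Z)^\N$, we use \eqref{eq:linear} and assume
$\liminf\omega_n^{1/n}\geq1$. Let $(a_j,b_j)$, $j\geq1$, enumerate the pairs of
rational numbers with $1<a_j<b_j<2$.

\begin{lemma}\label{lem:product}
There are a partition of $\N$ into infinite sets $L_j$ with $\min L_j\geq j$,
functions
\[
g_j=1+\sum_{l\in L_j}\lambda_l\xi_l\qquad
\Big(\lambda_l>0,\ \sum_{l\in L_j}\lambda_l<\infty\Big),
\]
integers $m_j\geq1$ and numbers $\eta_j>0$ with the following properties. For
every $\Lambda\subset\N$ the series
\begin{equation}\label{eq:F}
F_\Lambda=\sum_{j\in\Lambda}\eta_j\Phi_{m_j}^+(g_j)
+\sum_{j\notin\Lambda}\eta_j\Phi_{m_j}^-(g_j)
\end{equation}
converges absolutely in $A(Y)$, and:
\begin{enumerate}
\item[(a)] $F_\Lambda=\sum_jD_{\Lambda,j}$, where $|D_{\Lambda,j}|_{2j}\leq1$.
\item[(b)] There are constants $\sigma_j^+$ and polynomials $\sigma_j^-$ of
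degree less than $m_j$, such that $T_j^\pm=T(\sigma_j^\pm,g_j)$ satisfy
\[
\|T_j^+-1\|_{A_{a_j'}}\leq2^{-j},\qquad\|T_j^--1\|_{A_{2+1/j}}\leq2^{-j}.
\]
\item[(c)] There are $\varphi_j\in A(Y)$, depending only on the coordinates in
$L_j$, with $\|\varphi_j-1\|_{A_{b_j}}\leq2^{-j}$. Whenever $j\in\Lambda$, the
distance in $A(Y)$ from $\varphi_j$ to $[F_\Lambda]+J(K^*)$ is at most $2^{-j}$,
where $K^*=\bigcap_jZ_{g_j}$.
\end{enumerate}
The $\sigma_j^\pm$ and $\varphi_j$ do not depend on $\Lambda$.
\end{lemma}

Since $L_j$ is infinite, \eqref{eq:xi} shows that $\|e^{iug_j}\|_{A_q}$
decreases faster than any power of $|u|$. So the integrals $T_j^\pm$ converge
in $A_q$ for every $q>2$.

\begin{proof}
We proceed by induction. After step $j$ we shall have finite partial sums
$g_{1,j},\dots,g_{j,j}$ of $g_1,\dots,g_j$, the numbers $m_\nu,\eta_\nu$ for
$\nu\leq j$, and a tolerance $\delta_j>0$. Let $F_{\Lambda,j}$ be the sum of the
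terms of \eqref{eq:F} with index $\nu\leq j$, with $g_{\nu,j}$ in place of
$g_\nu$. For a given $j$ there are finitely many such functions. We start with
$F_{\Lambda,0}=0$ and $\delta_0=1/2$. Step $j$ has three parts.

\smallskip
\emph{1. The new block.}
Reserve the first $j-1$ unused coordinates, and call them
$l(1),\dots,l(j-1)$. Let $d$ be the number of coordinates now used or reserved,
and take $k=k(d)$ from Lemma \ref{lem:power}. Choose $\alpha$ with
$b_j'<1/\alpha<a_j'$, and put
\[
g_{j,j}=1+N^{\alpha-1}(\xi_{d+1}+\dots+\xi_{d+N}),\qquad\varphi_j=g_{j,j}^k .
\]
By Lemma \ref{lem:key} we can choose $N$, a constant $\sigma_j^+$ and a
polynomial $\sigma_j^-$ so that $\|\varphi_j-1\|_{A_{b_j}}\leq2^{-j}$, and so that
\begin{equation}\label{eq:ind}
\|T(\sigma_\nu^+,g_{\nu,j})-1\|_{A_{a_\nu'}}<2^{-\nu},\qquad
\|T(\sigma_\nu^-,g_{\nu,j})-1\|_{A_{2+1/\nu}}<2^{-\nu}
\end{equation}
holds for $\nu=j$, with integrals convergent in these spaces. Fix
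$m_j>\deg\sigma_j^-$.

\smallskip
\emph{2. The small parameter.}
For $\nu<j$ put $g_{\nu,j}=g_{\nu,j-1}+\eta_j\xi_{l(\nu)}$, and let
$D_{\Lambda,j}=F_{\Lambda,j}-F_{\Lambda,j-1}$. We take $\eta_j>0$ so small that
\eqref{eq:ind} holds for all $\nu<j$, that for every $\Lambda$
\begin{equation}\label{eq:small}
\|\eta_j\xi\|_A\leq\delta_{j-1},\qquad\|D_{\Lambda,j}\|_A\leq\delta_{j-1},
\qquad|D_{\Lambda,j}|_{2j}\leq1,
\end{equation}
and that
\begin{equation}\label{eq:dom}
\eta_j\|\Phi_{m_j}^\pm(g)\|_A\leq2^{-j}\quad\text{whenever }\|g-g_{j,j}\|_A\leq1 .
\end{equation}

Let us check that this is possible. If $g\in A(Y)$ is real and does not involve
the coordinates of $g_{\nu,\nu}$, then
$\|e^{iu(g_{\nu,\nu}+g)}\|_{A_q}\leq\|e^{iug_{\nu,\nu}}\|_{A_q}$ for $q\geq2$.
By dominated convergence, $T(\sigma_\nu^\pm,g_{\nu,\nu}+g)$ depends continuously
on such $g$, in the norms of \eqref{eq:ind}. So these strict inequalities
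survive a small perturbation.

Clearly $\|D_{\Lambda,j}\|_A\to0$ as $\eta_j\to0$. If $B=\T$, the spectrum of
$D_{\Lambda,j}$ lies in a finite set independent of $\eta_j$. In the other case
$D_{\Lambda,j}$ is $\eta_j$ times a fixed linear combination of $1$ and finitely
many $\xi_l$, for which $e_n$ decreases exponentially. In both cases
$|D_{\Lambda,j}|_{2j}\to0$, by Section \ref{sec:sparse}.

\smallskip
\emph{3. The tolerance.}
Suppose that $j\in\Lambda$. Write $F_{\Lambda,j}=F+G$, where
$G=\eta_j\Phi_{m_j}^+(g_{j,j})$. Since $\Phi_{m_j}^+(x)/x$ has no real zeros,
Wiener's lemma gives $g_{j,j}=wG$ with $w\in A(Y)$. Hence
\[
\varphi_j-w^k(-F)^k=w^k\big(G^k-(-F)^k\big)
\]
is a multiple of $F_{\Lambda,j}$. The function $F$ is a polynomial in
$\xi_1,\dots,\xi_d$, and it vanishes on $K_j=\bigcap_{\nu\leq j}Z_{g_{\nu,j}}$.
So $F^k\in J(K_j)$ by Lemma \ref{lem:power}. We obtain $P,W\in A(Y)$, with $W$
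vanishing near $K_j$, such that
\begin{equation}\label{eq:cert}
\|\varphi_j-PF_{\Lambda,j}-W\|_A\leq2^{-j-1}.
\end{equation}
Finitely many pairs $(P,W)$ serve all $\Lambda$ containing $j$. By compactness
we can choose $0<\delta_j\leq\delta_{j-1}/2$ such that, for each of these pairs,
\begin{equation}\label{eq:tol}
2\delta_j\|P\|_A\leq2^{-j-1},\qquad
W=0\ \text{ on }\ \big\{\max_{\nu\leq j}|g_{\nu,j}|<3\delta_j\big\}.
\end{equation}
This completes step $j$.

\smallskip
By \eqref{eq:small} the limits $g_\nu=\lim_jg_{\nu,j}$ exist, and
$\|g_\nu-g_{\nu,j}\|_A\leq2\delta_j$. They have the required form. By
\eqref{eq:dom} the series \eqref{eq:F} converges absolutely and
$F_{\Lambda,j}\to F_\Lambda$. This gives (a), and also
$\|F_\Lambda-F_{\Lambda,j}\|_A\leq2\delta_j$. Property (b) is the limit of
\eqref{eq:ind}. The open set in \eqref{eq:tol} contains $K^*$, so
$W\in J(K^*)$. Finally, \eqref{eq:cert} and \eqref{eq:tol} give
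$\|\varphi_j-PF_\Lambda-W\|_A\leq2^{-j}$, which is (c).
\end{proof}

\subsection{}\label{sec:T}
Given $\Lambda$, let $T_j=T_j^+$ for $j\in\Lambda$ and $T_j=T_j^-$ otherwise.
By \eqref{eq:kill}, $T_j$ is annihilated both by $g_j^{m_j}$ and by the $j$-th
term of \eqref{eq:F}. By (b), $|\int T_j|\geq1-2^{-j}$.

We say that $p\in(1,2)$ \emph{lies below} $\Lambda$ if $p\leq a_j$ for all but
finitely many $j\in\Lambda$. In that case (b) gives
\begin{equation}\label{eq:Tnorm}
\|T_j\|_{A_{p'}}\leq1+2^{-j}\quad\text{for all large }j.
\end{equation}

\section{Substitution of characters}\label{sec:transfer}

\subsection{}
Let $B=\T$, and let $X$ be a compact abelian group whose dual $\Gamma$ has
unbounded exponent. Given $\gamma_1,\gamma_2,\ldots\in\Gamma$, let $\rho$ denote
the substitution $e^{iy_l}=\gamma_l(x)$ for all $l$. It is a contractive
homomorphism from $A(X\times Y)$ to $A(X)$, and it does not increase $e_n$. We
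regard $A(Y)$ as a subalgebra of $A(X\times Y)$. Then $\rho$ maps $J(K^*)$ into
$J(K_0)$, where
\[
K_0:=\bigcap_jZ_{\rho g_j}.
\]

\begin{lemma}\label{lem:transfer}
Let $S\neq0$ belong to $A_q(X)$ for some $q\in(2,\infty)$. The characters
$\gamma_l$ can be chosen so that:
\begin{enumerate}
\item[(i)] $\|\rho\varphi_j-1\|_{A_{b_j}}\to0$.
\item[(ii)] Whenever $p$ lies below $\Lambda$ and $S\in A_{p'}$, there is a
non-zero $S_\Lambda\in A_{p'}(X)$, supported in $K_0\cap\supp S$, with
$(\rho F_\Lambda)S_\Lambda=0$.
\item[(iii)] $\rho$ is one-to-one on the union of the spectra of all the
$F_\Lambda$.
\end{enumerate}
\end{lemma}

The proof rests on the familiar principle that a high frequency behaves like
an independent variable. For its use with $\ell^q$ norms see Hirschman and
Katznelson \cite{hk}, and more recently Limani and Persson \cite{lp}.

\subsection{One variable}\label{sec:one}
For any finite $\Sigma\subset\Gamma$ and any $M$, there is $\gamma\in\Gamma$ with
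\begin{equation}\label{eq:far}
\gamma^n\notin\Sigma\qquad(1\leq|n|\leq M).
\end{equation}
Otherwise the subgroup $\{\gamma^{M!}:\gamma\in\Gamma\}$ would be finite, and
$\Gamma$ would have bounded exponent. Finitely many conditions of the form
\eqref{eq:far} can be combined into one.

Let $U=\sum_nU_ne^{iny_m}$, where the $U_n$ do not involve $y_m$, and suppose
that $\sum_n\|U_n\|_{A_{q_*}}<\infty$ for some $1\leq q_*<\infty$. Given
$\eps>0$, a condition of the form \eqref{eq:far} ensures the following:

\smallskip
\emph{The substitution $e^{iy_m}=\gamma(x)$ changes $\int U$, and each of the
norms $\|U\|_{A_q}$ with $q\geq q_*$, by at most $\eps$.}

\smallskip
Indeed, approximate $U$ within $\eps/2$, in the norm $\sum_n\|U_n\|_{A_{q_*}}$,
by a trigonometric polynomial. The error has $A_q$ norm at most $\eps/2$ both
before and after the substitution. Under a suitable condition \eqref{eq:far},
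the frequencies of the polynomial, together with the trivial one, remain
distinct. So its norms and its constant term do not change.

\subsection{Proof of Lemma \ref{lem:transfer}}
Multiplying $S$ by a character, we may assume that $\int S\neq0$. Let
$Q=\{q\in(2,\infty):S\in A_q\}$. Choose $q_m\in Q$ so that each $q\in Q$
satisfies $q\geq q_m$ for all large $m$.

Expand a series $U$ on $X\times Y$ in the first $m$ coordinates of $Y$, and put
\[
U=\sum_{n\in\Z^m}U_ne^{i(n_1y_1+\dots+n_my_m)},\qquad
\|U\|_{q,m}:=\sum_n\|U_n\|_{A_q}.
\]
If this norm is finite, the substitution of $\gamma_1,\dots,\gamma_m$ gives an
element $\rho_mU\in A_q$. For $F\in A(X\times Y)$ we have
$\rho_m(FU)=\rho_mF\cdot\rho_mU$, and $\rho_mF\to\rho F$ in $A$.

For $q>2$, Lemma \ref{lem:xi} gives
\[
\|e^{iug_j}\|_{q,m}\leq\prod_{l\in L_j,\,l\leq m}C(1+\lambda_l|u|)^C
\prod_{l\in L_j,\,l>m}(1+\lambda_l^2u^2)^{-\kappa}.
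\]
This decreases faster than any power of $|u|$, so $\|T_j^\pm\|_{q,m}<\infty$.
The norm is multiplicative on tensor products. Hence, for each $\Lambda$, we
may define
\[
V_0=S,\qquad V_m=\rho_m(S\otimes T_1\otimes\dots\otimes T_m),
\]
and $V_m\in A_q$ for all $q\in Q$. Since $\min L_m\geq m$, the series $V_m$ is
obtained from $V_{m-1}\otimes T_m$ by the single substitution
$e^{iy_m}=\gamma_m$. Section \ref{sec:one} applies to this substitution with
$q_*=q_m$.

At step $m$ only $\Lambda\cap[1,m]$ matters, so there are finitely many series
to consider. We can therefore choose the $\gamma_m$ inductively so that, for all
$\Lambda$, all $q\geq q_m$ and all $j\leq m$,
\begin{gather}
\|V_m\|_{A_q}\leq\|V_{m-1}\|_{A_q}\|T_m\|_{A_q}+2^{-m},\qquad
\Big|\int V_m\Big|\geq(1-2^{-m})^2\Big|\int V_{m-1}\Big|,\label{eq:V}\\
\|\rho_m\varphi_j-1\|_{A_{b_j}}\leq
\|\rho_{m-1}\varphi_j-1\|_{A_{b_j}}+2^{-m}.\label{eq:phi}
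\end{gather}
We impose one more condition of the form \eqref{eq:far}. For $l\in L_j$ put
$M_l=2m_j$. We require that no $\gamma_m^n$ with $1\leq|n|\leq2M_m$ be equal to a
product $\prod_{l<m}\gamma_l^{n_l}$ with $|n_l|\leq2M_l$. Every frequency
$\{n_l\}$ of $F_\Lambda$ satisfies $|n_l|\leq M_l$, so this gives (iii).

Since $\rho_{j-1}\varphi_j=\varphi_j$, \eqref{eq:phi} yields
$\|\rho\varphi_j-1\|_{A_{b_j}}\leq3\cdot2^{-j}$. This is (i).

Now let $p$ and $\Lambda$ be as in (ii). By \eqref{eq:Tnorm} and \eqref{eq:V},
the $V_m$ are bounded in $A_{p'}$, and the numbers $|\int V_m|$ are bounded away
from zero. Let $S_m\in A_{p'}(X)$ consist of the terms of $V_m$ which do not
involve $y$. A subsequence of $\{S_m\}$ has a weak limit $S_\Lambda$, and
$\int S_\Lambda\neq0$.

Suppose that $F\in A(X\times Y)$ annihilates
$S\otimes T_1\otimes\dots\otimes T_m$ for all large $m$. Then
\[
(\rho F)V_m=(\rho F-\rho_mF)V_m\to0\quad\text{in }A_{p'}.
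\]
As $\rho F$ depends only on $x$, it follows that $(\rho F)S_m\to0$, and so
$(\rho F)S_\Lambda=0$. Apply this to the functions $g_j^{m_j}$, and to the
elements of $A(X)$ which annihilate $S$. We get
$\supp S_\Lambda\subset K_0\cap\supp S$. Applying it to each term of
\eqref{eq:F}, we get $(\rho F_\Lambda)S_\Lambda=0$. \qed

\subsection{}\label{sec:identity}
When $B=(\Z/r\Z)^\N$ no substitution is needed. We take $X=Y$, $S=1$, $K_0=K^*$,
and let $\rho$ be the identity. Statements (i) and (ii) of Lemma
\ref{lem:transfer} remain true. The first is contained in Lemma
\ref{lem:product}(c). For the second, by Section \ref{sec:T}, one can take any
weak limit point of $T_1\otimes\dots\otimes T_m$ in $A_{p'}(Y)$.

\section{Zero sets and ranges of cyclicity}\label{sec:proofs}

\subsection{}
In the setting of Lemma \ref{lem:transfer} or of Section \ref{sec:identity}, put
$K=K_0\cap\supp S$. When the family \eqref{eq:equal} is used we always take
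$S=1$, so that $K=K_0$. Define
\[
f_\Lambda=\Psi_K+\rho F_\Lambda\quad\text{for the family \eqref{eq:linear}},
\qquad
f_\Lambda=\rho F_\Lambda\quad\text{for the family \eqref{eq:equal}}.
\]

\begin{lemma}\label{lem:range}
Every $f_\Lambda$ has zero set $K$. If $I$ is admissible, and $S\in A_{p'}$ for
all $p\in(1,2)\setminus I$, then $R(f_\Lambda)=I$ for some $\Lambda$.
\end{lemma}

\begin{proof}
The function $\rho F_\Lambda$ vanishes on $K_0$. For the first family it is
purely imaginary. For the second, its real part is
$\sum\eta_j(\rho g_j)^{2m_j}$. So $Z_{f_\Lambda}=K$ in both cases. By Section
\ref{sec:cyclic}, the ideal $[f_\Lambda]$ contains $\rho F_\Lambda$ and $J(K_0)$.

By Lemma \ref{lem:product}(c), for $j\in\Lambda$ the function $\rho\varphi_j$ is
within $2^{-j}$ of $[f_\Lambda]$ in $A(X)$. Hence Lemma \ref{lem:transfer}(i)
shows that
\begin{equation}\label{eq:yes}
p\in R(f_\Lambda)\quad\text{if $p\geq b_j$ for infinitely many $j\in\Lambda$.}
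\end{equation}
The series $S_\Lambda$ of Lemma \ref{lem:transfer}(ii) is annihilated by
$f_\Lambda$, so
\begin{equation}\label{eq:no}
p\notin R(f_\Lambda)\quad\text{if $p$ lies below $\Lambda$ and $S\in A_{p'}$.}
\end{equation}
Also $K$ is non-empty, since it supports $S_\varnothing$. Thus
$1\notin R(f_\Lambda)$.

If $I=(p_0,\infty)$, $1\leq p_0<2$, choose an infinite $\Lambda$ along which
$p_0<a_j$ and $b_j\to p_0$. If $I=[p_0,\infty)$, $1<p_0\leq2$, choose an
infinite $\Lambda$ along which $b_j<p_0$ and $a_j\to p_0$. In both cases
\eqref{eq:yes} and \eqref{eq:no} give $R(f_\Lambda)=I$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:groups}}
Suppose first that $\Gamma$ has unbounded exponent, which includes the case
$\Gamma=\Z$. Take $B=\T$, the family \eqref{eq:equal}, and $S=1$. By Lemma
\ref{lem:range}, the functions $f_\Lambda$ have the same zero set and realize all
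admissible ranges. They are $\omega$-sparse, by Lemma \ref{lem:product}(a) and
\eqref{eq:sparse}.

It remains to compare the moduli. The function $\Re F_\Lambda$ does not depend
on $\Lambda$. Translation by $\pi$ in all the coordinates of $L_j$ takes $g_j$ to
$2-g_j$. Hence $\Im F_\Lambda$ is the translate of $\Im F_\varnothing$ by $\pi$
in the coordinates of $\bigcup_{j\in\Lambda}L_j$. Such a translation changes only
the signs of the Fourier coefficients. Both $\Re F_\Lambda$ and $\Im F_\Lambda$
are real and even, so their coefficients are real. It follows that
\[
|\widehat{F_\Lambda}|^2=\big(\widehat{\Re F_\Lambda}\big)^2
+\big(\widehat{\Im F_\Lambda}\big)^2
\]
does not depend on $\Lambda$. By Lemma \ref{lem:transfer}(iii) the same is true
of $|\widehat{f_\Lambda}|$. In particular, Theorem \ref{thm:main} is proved.

\smallskip
Next let $\Gamma$ have bounded exponent, and let $\liminf\omega_n^{1/n}\geq1$.
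By Pr\"ufer's theorem $\Gamma$ is a direct sum of cyclic groups. So for some
prime $r$ it contains a direct sum $\Gamma_0$ of countably many copies of
$\Z/r\Z$. The dual of $\Gamma_0$ is isomorphic to $Y$, with $B=(\Z/r\Z)^\N$.
Apply Lemma \ref{lem:range} in the setting of Section \ref{sec:identity},
choosing the numbers in \eqref{eq:psi} so that $|\eps_j\psi_j|_{2j-1}\leq1$. By
\eqref{eq:sparse} the functions $f_\Lambda$ are $\omega$-sparse. This proves (ii)
for $\Gamma_0$.

Now extend the vectors by zero to $\Gamma$. Their common zero set becomes the
preimage of $K$ under the restriction map of the dual groups. Their ranges do
not change, because the convolution equation $\cc*\mathbf{x}=0$ splits over the
cosets of $\Gamma_0$.

\smallskip
Finally we prove (i). Let $r$ be the exponent of $\Gamma$, and let $f$ be
$\omega$-sparse. For some $\eps>0$ and infinitely many $n$, there is a
trigonometric polynomial $f_n$ with at most $n$ terms such that
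$\|f-f_n\|_A\leq e^{-\eps n}$. Its frequencies generate a subgroup of order at
most $r^n$. The set $O_n=\{|f_n|\leq e^{-\eps n}\}$ is open and contains $Z_f$,
and the spectrum of $f_n^k\mathbf{1}_{O_n}$ lies in that subgroup. By the
Cauchy--Schwarz inequality,
\[
\|f_n^k\mathbf{1}_{O_n}\|_A\leq r^{n/2}e^{-k\eps n}.
\]
Fix $k$ so large that this tends to zero. Then
$f^k=\lim f_n^k(1-\mathbf{1}_{O_n})\in J(Z_f)$.

If $Z_f$ supports a non-zero $S\in A_{p'}$, then $f^kS=0$, and the last non-zero
term of $S,fS,f^2S,\dots$ is annihilated by $f$. Conversely, $fS=0$ implies
$\supp S\subset Z_f$. So for $p>1$ the function $f$ is cyclic exactly when $Z_f$
supports no non-zero element of $A_{p'}$. The case $p=1$ is Wiener's theorem.
\qed

\subsection{Proof of Theorem \ref{thm:local}}
If $D(E)$ is empty, the only interval in question is $(1,\infty)$, and we take
$K=E$ and the function $\Psi_E$. Otherwise choose a non-decreasing sequence
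$p_\nu\in D(E)$ such that every $p\in D(E)$ is at most some $p_\nu$. Choose
non-zero $S_\nu\in A_{p_\nu'}$ supported in $E$.

The support of an element of $A_q(\T)$, $q<\infty$, has no isolated points. So,
after passing to a subsequence, we can find distinct points
$x_\nu\in\supp S_\nu$ converging to a point $x_0$ different from all of them.
Take disjoint closed arcs centered at the $x_\nu$ and not containing $x_0$. Let
$\chi_\nu$ be a real, infinitely smooth function supported in the $\nu$-th arc
and equal to $1$ near $x_\nu$. Multiplying $S_\nu$ by a cut-off function, we may
assume that $\chi_\nu=1$ near $\supp S_\nu$, while still $S_\nu\neq0$.

Apply Lemmas \ref{lem:transfer} and \ref{lem:range} to each $S_\nu$, with
$B=\T$, the family \eqref{eq:linear} and $\omega_n=2^{-n}$. This gives compacts
$K^{(\nu)}\subset\supp S_\nu$. The set $K=\{x_0\}\cup\bigcup_\nu K^{(\nu)}$ is a
compact subset of $E$.

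Let $I$ be as in the theorem, and put $I_\nu=I\cup(p_\nu,\infty)$. Then
$\bigcap I_\nu=I$. By Lemma \ref{lem:range} and \eqref{eq:kernel}, there is a
purely imaginary $\omega$-sparse function $H_\nu$, vanishing on $K^{(\nu)}$, with
the following property: a number $p>1$ lies outside $I_\nu$ if and only if
$H_\nu$ annihilates a non-zero element of $A_{p'}$ supported in $K^{(\nu)}$. Set
\[
f=\Psi_K+H,\qquad H=\sum_\nu\eps_\nu\chi_\nu H_\nu ,
\]
where $\eps_\nu>0$ is so small that
$\sum_n|\eps_\nu\widehat{\chi_\nu H_\nu}(n)|^{1/\nu}\leq2^{-\nu}$. Then
$Z_f=K$, and $\widehat f\in\ell^s$ for every $s>0$.

If $T\in A_{p'}$ is non-zero and supported in $K$, then its support is not
$\{x_0\}$. So some $\chi_\nu T$ is non-zero, and it is supported in $K^{(\nu)}$.
Since $H=\eps_\nu H_\nu$ near $K^{(\nu)}$, it follows from \eqref{eq:kernel} that
$R(f)=\bigcap I_\nu=I$. \qed

\section{Non-discrete version}\label{sec:lca}

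On a locally compact abelian group $G$, the range of a function
$F\in L^1(G)\cap C_0(G)$ is the set of $p\in[1,\infty)$ for which its translates
span a dense subspace of $L^p(G)$.

\begin{corollary}
Let $G$ be a non-compact, metrizable, locally compact abelian group. There is a
closed set $K$ in the dual group such that every admissible interval is the
range of some $F\in L^1(G)\cap C_0(G)$ with $Z_{\widehat F}=K$.
\end{corollary}

\begin{proof}
Take an approximate identity $\{\chi_n\}_{n\geq1}$ of real, even, continuous
functions with compact support. For small $\eps_n>0$ the function
$\phi=\sum\eps_n\chi_n*\chi_n$ lies in $L^1\cap C_0$, and $\widehat\phi>0$
everywhere. By Wiener's theorem $\phi*L^1$ is dense in $L^1$. So convolution
with $\phi$ is injective on $L^q(G)$, $1<q\leq\infty$.

By the structure theorem (see \cite[Chapter 2]{rudin}), either $G=\R\times H$
for some group $H$, or $G$ has a compact open subgroup. In each case we attach a
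function $F$ to a vector $\cc$ on an infinite discrete group. The set
$Z_{\widehat F}$ will depend only on $Z_{\widehat\cc}$. The equation $F*\Theta=0$
will have a non-zero solution in $L^q$ exactly when $\cc*\mathbf{x}=0$ has one in
$\ell^q$. The corollary then follows by duality from Theorem \ref{thm:groups},
with $\omega_n=1$.

If $G=\R\times H$, identify $\Z$ with $\Z\times\{0\}$ and put
$F=\sum c_n\phi(\cdot-n)$. Then $F*\Theta=0$ if and only if
$\sum c_n\Theta(\cdot-n)=0$. A non-zero solution $\Theta$ gives the non-zero
solution $x_n=(\Theta*\chi)(n)$, for a suitable continuous $\chi$ with compact
support. Conversely, a non-zero solution $\mathbf{x}$ gives
$\Theta=\sum x_n\chi(\cdot-n)$, where $\chi\neq0$ is continuous and compactly
supported in $(0,1)\times H$.

If $G_0$ is a compact open subgroup, normalize its measure to be $1$. The group
$G/G_0$ is infinite and discrete. Regard $\cc\in\ell^1(G/G_0)$ as a function on
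$G$, and put
\[
F=\cc+\phi-\phi*\mathbf{1}_{G_0}.
\]
Then $\widehat F=\widehat\cc$ on the annihilator of $G_0$, and
$\widehat F=\widehat\phi$ elsewhere. Since $F*\mathbf{1}_{G_0}=\cc$, the equation
$F*\Theta=0$ is equivalent to the pair of equations $\cc*\Theta=0$ and
$\Theta=\Theta*\mathbf{1}_{G_0}$. The second says that $\Theta$ is a function on
$G/G_0$.
\end{proof}

\section{Remarks}

\subsection{}
On $\T$, condition \eqref{eq:far} holds for all sufficiently high frequencies.
So the family \eqref{eq:linear}, with $S=1$ and $\Lambda=\N$, gives a
counterexample of a particularly simple form. The functions
\[
\Psi_K(t)\qquad\text{and}\qquad
\Psi_K(t)+i\Big(\beta_0+\sum_{l\geq1}\beta_l\cos n_lt\Big),\quad n_{l+1}\geq3n_l,
\]
have the same zeros, for suitable summable $\beta_l>0$. The first is infinitely
smooth and is cyclic for no $p<2$. The second differs from it by a lacunary
series and is cyclic for every $p>1$.

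\subsection{}
In Theorem \ref{thm:main} one cannot ask for equal moduli of the Fourier
transforms. Indeed, condition (iii) of Section \ref{sec:cyclic} gives
$R(fg)=R(f)\cap R(g)$ and $R(\bar f)=R(f)$. Hence $R(f)=R(|f|^2)$ for all
$f\in A$.

\subsection{}
Lev and Olevskii \cite{lo} asked for a reasonable description of the summable
cyclic vectors in $\ell^p(\Z)$, $1<p<2$. We do not give one. Theorem
\ref{thm:main} shows that no such description can use only the zero set and the
moduli of the coordinates. We also leave open whether the zero set decides
cyclicity among the vectors $\cc\in\ell^1(\Z)$ with $c_n=O(|n|^{-\eps})$, for
every fixed $\eps>0$.

\end{document}
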